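\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\begin{document}
\title{Rivers for Jack characters and cutoff on perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Teyssier's river method to Jack characters, which have no ribbon rule. The resulting bound holds for all diagrams, all cycle types and all values of the Jack parameter.

With it we settle the cutoff problem for the random walks on perfect matchings generated by one coset type. Every such walk whose mixing time diverges has cutoff, with a Poisson profile.

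We also prove, for all large $n$, a conjecture of Gupta, Herman, Lacaze-Masmonteil, Maleki and Meagher on the second eigenvalues of the perfect matching scheme.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
Let $\alpha>0$. Equip the algebra $\Sym$ of real symmetric functions with the scalar product for which the power sums are orthogonal and $\|p_\mu\|^2=z_\mu\alpha^{\ell(\mu)}$. Let $J_\lambda$ be the Jack function \cite[VI.10]{Mac}. For $\lambda,\mu\vdash n$, the normalized Jack character is
\[
\varphi^\lambda(\mu)=\frac{\langle J_\lambda,p_\mu\rangle}{\langle J_\lambda,p_1^n\rangle}.
\]
Throughout, $f$ is the number of parts of $\mu$ equal to $1$, and
\[
k=n-f,\qquad \|\mu\|=n-\ell(\mu)\geq k/2,\qquad s=\lambda_1+\ell(\lambda)/\alpha,\qquad j=n-\lambda_1.
\]

\begin{theorem}\label{thm:jack}
For all $\alpha>0$ and $\lambda,\mu\vdash n$, we have $|\varphi^\lambda(\mu)|\leq(2s/n)^{\|\mu\|}$. If $k<n$, we also have
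\begin{equation}\label{eq:thin}
|\varphi^\lambda(\mu)|\leq\left(\frac{s}{\sqrt{n^2-k^2}}\right)^{\|\mu\|}.
\end{equation}
\end{theorem}

Two perfect matchings of $2n$ points have \emph{type} $\mu$ if their union consists of cycles of lengths $2\mu_1,2\mu_2,\ldots$. They then have $f$ common edges. The \emph{$\mu$-walk} jumps from a matching to a uniform matching of type $\mu$ relative to it. Its eigenvalues are the numbers $\varphi^\lambda(\mu)$ for $\alpha=2$, that is, the zonal spherical functions. The multiplicity $D_\lambda$ of $\varphi^\lambda(\mu)$ is the number of standard tableaux of shape $2\lambda$ \cite[VII.2]{Mac}. Let $d(t)$ be the total variation distance to uniformity after $t$ steps. Our main result determines $d(t)$.

\begin{theorem}\label{thm:cutoff}
There is an absolute constant $\delta>0$ such that the following holds as $n\to\infty$, uniformly over $\mu\neq(1^n)$.
\begin{enumerate}
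\item[(a)] If $f\geq n^{1-\delta}$, then
\[
\sup_{t\geq0}\left|d(t)-\dTV\Big(\Poi\big(\tfrac12+n(f/n)^t\big),\Poi\big(\tfrac12\big)\Big)\right|\to0.
\]
\item[(b)] If $f<n^{1-\delta}$, then $d(t)\to0$ for $t\geq1/\delta+1$.
\end{enumerate}
\end{theorem}

Thus the mixing time diverges exactly when $f=n^{1-o(1)}$. In that case there is cutoff at time $\ln n/\ln(n/f)$, with a window $O(1+1/\ln(n/f))$.

\begin{theorem}\label{thm:gap}
Let $\alpha=2$ and let $n$ be large enough. If $\mu\neq(1^n)$ satisfies $f\geq2$, then for all $\lambda\notin\{(n),(n-1,1)\}$,
\[
|\varphi^\lambda(\mu)|<\varphi^{(n-1,1)}(\mu)=\frac{(2n-1)f-n}{2n(n-1)}.
\]
\end{theorem}

Gupta, Herman, Lacaze-Masmonteil, Maleki and Meagher \cite{GHLMM} conjectured that $(n-1,1)$ gives the second largest eigenvalue whenever $f\geq2$. Theorem~\ref{thm:gap} leaves finitely many cases of this conjecture open.

\subsection{Link with previous results}
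Our results continue two lines of work.

\medskip

The first concerns mixing times. Diaconis and Holmes \cite{DH} proved cutoff for $\mu=(2,1^{n-2})$. Olesker-Taylor \cite{OT} used couplings to prove cutoff for rewiring walks that modify $o(n)$ edges per step, and found the leading order of the mixing time. Theorem~\ref{thm:cutoff} covers every type, including supports of linear size, and gives the window and the profile. On symmetric groups the corresponding problem has been solved through \cite{DS,Roi,LS,BS,OTT}, with profiles in \cite{Tey20,Tey26a}. The character bounds used there rest largely on the Murnaghan--Nakayama rule. So does the theorem of Parzanchevski and Puder \cite{PP}, which is the model for Theorem~\ref{thm:gap}. For matchings, the conjecture of \cite{GHLMM} was checked there for six families of support at most five, and when the largest part of $\mu$ is large enough.

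\medskip

The second concerns uniform character bounds. For $\alpha=1$, F\'eray and \'Sniady \cite{FS} obtained the bound $(C\max(s,\|\mu\|)/n)^{\|\mu\|}$. Teyssier \cite{Tey26b} removed the term $\|\mu\|$ for balanced diagrams. His idea is to place the non-trivial cycles, a \emph{river}, between two \emph{banks} of fixed points, to apply the Cauchy--Schwarz inequality, and to compare $\lambda$ with the rectangle around it. We follow this plan. For general $\alpha$, Jack characters are well understood when the support is bounded \cite{DF,Sni}, and they have a formula in terms of maps \cite{BDD}. We know of no earlier bound like Theorem~\ref{thm:jack} for $\alpha\neq1$ and large supports.

\section{Rivers in Jack tableaux}
\subsection{Jack tableaux}
For the box $u$ in row $a$ and column $b$, set
\[
x(u)=\alpha(b-1)-(a-1),\qquad y(u)=\alpha b-a=x(u)+\alpha-1.
\]
An \emph{edge} is a pair of diagrams $e=(\kappa,\nu)$ with $\nu=\kappa\cup\{u\}$. It \emph{leaves} $\kappa$ and \emph{enters} $\nu$, and we write $x(e)=x(u)$ and $y(e)=y(u)$. Define $G_\nu$, $\tau$ and $\gamma$ by
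\begin{gather*}
G_\nu(z)=\frac{\prod_{e\text{ enters }\nu}(z-y(e))}{\prod_{e\text{ leaves }\nu}(z-x(e))}=\sum_{e\text{ leaves }\nu}\frac{\tau(e)}{z-x(e)},\\
\frac1{G_\nu(z)}=z-\sum_{e\text{ enters }\nu}\frac{\alpha|\nu|\gamma(e)}{z-y(e)}.
\end{gather*}
We use the following facts from \cite{Ker}. The numbers $\tau(e)$ form a probability vector on the edges leaving a diagram, and the numbers $\gamma(e)$ form one on the edges entering it. Writing $p_r^*$ for the adjoint of multiplication by $p_r$, we have $p_1J_\kappa=\sum_\nu\tau(\kappa,\nu)J_\nu$ and $p_1^*J_\nu=\alpha|\nu|\sum_\kappa\gamma(\kappa,\nu)J_\kappa$. Hence, with $\hat J=J/\|J\|$,
\begin{equation}\label{eq:balance}
\tau(e)\|J_\nu\|^2=\alpha|\nu|\gamma(e)\|J_\kappa\|^2,\qquad \langle\hat J_\nu,p_1\hat J_\kappa\rangle=\sqrt{\alpha|\nu|\gamma(e)\tau(e)}.
\end{equation}
Finally, let $\omega_\nu(v)=\alpha\,\mathrm{arm}_\nu(v)+\mathrm{leg}_\nu(v)$. Then
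\begin{equation}\label{eq:hook}
|\nu|\gamma(e)=\prod_{v\text{ left of }u}\Big(1+\frac{\alpha}{\omega_\nu(v)}\Big)\prod_{v\text{ above }u}\Big(1+\frac1{\omega_\nu(v)}\Big),
\end{equation}
where $v$ runs over the earlier boxes in the row of $u$ and in its column, respectively.

The \emph{Jack tableau} of shape $\lambda$ is the Markov chain $\lambda=T_n\supset T_{n-1}\supset\cdots\supset T_0$ with transition probabilities $\gamma$. We write $e_i=(T_{i-1},T_i)$, and $u_i$ for the box $T_i\setminus T_{i-1}$, which has \emph{label} $i$.

\subsection{What is missing without ribbons}
Two steps of \cite{Tey26b} are specific to $\alpha=1$. The first is the count of ribbons. For general $\alpha$, multiplication by $p_r$ can add skew shapes that are not ribbons. The second is the correlation inequality of Chan and Pak \cite{CP}, which concerns uniform tableaux. We replace the first by an isometry at each vertex of Young's lattice, and the second by an interlacing argument.

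\subsection{A substitute for the ribbon rule}
For a non-empty diagram $\nu$, an edge $e$ entering it and an edge $e'$ leaving it, set
\[
U_\nu(e,e')=\frac{\sqrt{\alpha|\nu|\gamma(e)\tau(e')}}{x(e')-y(e)}.
\]

\begin{lemma}\label{lem:iso}
The rows of $U_\nu$ are orthonormal, and orthogonal to $(\sqrt{\tau(e')})_{e'}$.
\end{lemma}
\begin{proof}
The $y(e)$ are the zeros of $G_\nu$. This gives the second claim, and by partial fractions it gives the orthogonality of distinct rows. Moreover $\sum_{e'}\tau(e')/(x(e')-y(e))^2=-G_\nu'(y(e))=1/(\alpha|\nu|\gamma(e))$.
\end{proof}

Order the parts of $\mu$ arbitrarily, and cut $\{1,\ldots,n\}$ into consecutive \emph{blocks} of these lengths. Call $i$ a \emph{link} if $i$ and $i+1$ lie in the same block. The set $I$ of links has size $\|\mu\|$.

\begin{proposition}\label{prop:formula}
For every ordering, $\varphi^\lambda(\mu)=\E\,\cW$, where
\[
\cW=\prod_{i\in I}\frac1{x(u_{i+1})-y(u_i)}.
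\]
\end{proposition}

For $\alpha=1$ this comes from Young's orthogonal form, and formulas of this kind for Macdonald polynomials are due to Negu\c t \cite{Neg}. The proof below uses the eigenvectors studied by Mickler and Moll \cite{MM}.

\begin{proof}
Let $\mathcal H=\bigoplus_{a\geq0}\Sym\,w^a$, an orthogonal sum of copies of $\Sym$. Consider the self-adjoint operator
\[
\cL(Fw^a)=\sum_{0\leq b<a}(p_{a-b}F)w^b+(\alpha-1)aFw^a+\sum_{b>a}(p^*_{b-a}F)w^b.
\]
It preserves the total degree. The theorem of Nazarov and Sklyanin \cite{NS} states that $\langle\hat J_\nu,(z-\cL)^{-1}\hat J_\kappa\rangle=\mathbf 1_{\kappa=\nu}G_\kappa(z)$. So the $\hat J_\kappa$ generate mutually orthogonal cyclic subspaces. The subspace of $\kappa$ has an orthonormal basis $(\psi_e)_{e\text{ leaves }\kappa}$ with $\cL\psi_e=x(e)\psi_e$ and $\hat J_\kappa=\sum_e\sqrt{\tau(e)}\psi_e$.

For $e=(\kappa,\nu)$, let $\psi_e^+=\sum_{e'}U_\nu(e,e')\psi_{e'}$. By Lemma~\ref{lem:iso}, these vectors lie in $w\mathcal H$, and together with $\hat J_\nu$ they form an orthonormal basis of the subspace of $\nu$. Directly from the definition,
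\begin{equation}\label{eq:plus}
(\cL-y(e))\psi_e^+=\sqrt{\alpha|\nu|\gamma(e)}\,\hat J_\nu.
\end{equation}
In particular $\cL\hat J_\nu=\sum_{e\text{ enters }\nu}\sqrt{\alpha|\nu|\gamma(e)}\,\psi_e^+$.

We claim that $w\psi_e=\psi_e^+$. The compression of $\cL$ to $w\mathcal H$ is $w(\cL+\alpha-1)w^{-1}$. So $w\psi_e$ and $\psi^+_e$ are both unit eigenvectors of this compression, with eigenvalue $y(e)$. Now expand $\langle\hat J_\nu,p_1\hat J_\kappa\rangle=\langle\cL\hat J_\nu,w\hat J_\kappa\rangle$ as a sum over pairs $(e'',e')$, where $e''$ enters $\nu$ and $e'$ leaves $\kappa$. Only pairs with $y(e'')=y(e')$ contribute. Two distinct boxes with the same value of $y$ lie strictly south-east and north-west of each other. This cannot happen for two removable boxes of a diagram, for two addable boxes, or for one of each. Hence only $(e,e)$ contributes, and \eqref{eq:balance} gives $\langle\psi_e^+,w\psi_e\rangle=1$. This proves the claim.

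Since $p_r\hat J_\kappa$ is the constant term of $\cL w^r\hat J_\kappa$, the claim and \eqref{eq:plus} give
\[
\langle\hat J_\nu,p_r\hat J_\kappa\rangle=\sum_{(e_1,\ldots,e_r)}\ \prod_{i=1}^rc(e_i)\prod_{i=1}^{r-1}\frac1{x(e_{i+1})-y(e_i)}.
\]
The sum is over paths from $\kappa$ to $\nu$, and $c(e)$ is the square root in \eqref{eq:balance}. Along paths from $\emptyset$ to $\lambda$, the product $\prod c(e_i)$ is proportional to $\prod\gamma(e_i)$, again by \eqref{eq:balance}. Applying the formula to each part of $\mu$ finishes the proof.
\end{proof}

Placing $i$ parts equal to $1$ last gives the branching rule
\begin{equation}\label{eq:branch}
\varphi^\lambda(\mu'\cup1^i)=\E\,\varphi^{T_{n-i}}(\mu').
\end{equation}

\section{Some useful estimates}
\subsection{Comparison with a rectangle}
For $e=(\kappa,\nu)$ with $|\kappa|=q$ and $\nu\subseteq\lambda$, let $\eta(e)=\PP(T_{q+1}=\nu\mid T_q=\kappa)$. For $\alpha=1$, the next bound is a case of \cite[Section 3.2]{Tey26b}.

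\begin{proposition}\label{prop:rect}
We have
\[
\frac{\eta(e)}{\tau(e)}\leq\frac{(\ell(\lambda)+x(e))(\lambda_1-x(e)/\alpha)}{n-q}\leq\frac{\alpha s^2}{4(n-q)}.
\]
\end{proposition}
\begin{proof}
Consider diagrams with at most $N$ rows, and let $P_\kappa$ be the monic Jack polynomial in $N$ variables. The shifted Jack polynomial $P_\kappa^*(\lambda)$ is the unique polynomial that is symmetric in the $\lambda_i-i/\alpha$, has top homogeneous part $P_\kappa$, and vanishes on diagrams not containing $\kappa$. Set $R_N(\lambda,\kappa)=P_\kappa^*(\lambda)/P_\kappa(1^N)$ and $H_\kappa=\prod_{v\in\kappa}(1+\omega_\kappa(v)/\alpha)$. By \cite{OO},
\begin{gather}
\frac{P_\lambda(1+z_1,\ldots,1+z_N)}{P_\lambda(1^N)}=\sum_\kappa R_N(\lambda,\kappa)\frac{P_\kappa(z)}{H_\kappa},\label{eq:binom}\\
\PP(T_q=\kappa)=\binom nq^{-1}\frac{P_\kappa^*(\lambda)}{H_\kappa}.\label{eq:law}
\end{gather}
In particular $R_N\geq0$. We need two recursions.

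The branching rule for Jack polynomials reads
\[
\frac{P_\lambda(z_1,\ldots,z_{N-1},1)}{P_\lambda(1^N)}=\sum_\rho\beta(\lambda,\rho)\frac{P_\rho(z_1,\ldots,z_{N-1})}{P_\rho(1^{N-1})},
\]
where $\beta\geq0$ and $\lambda_{i+1}\leq\rho_i\leq\lambda_i$. The coefficient $\beta$ does not change when a full column is added to both diagrams. Setting $z_N=0$ in \eqref{eq:binom} gives
\begin{equation}\label{eq:recA}
R_N(\lambda,\kappa)=\sum_\rho\beta(\lambda,\rho)R_{N-1}(\rho,\kappa)\qquad\text{if }\kappa_N=0.
\end{equation}
Next let $\Pi_N(\lambda)=\prod_{i\leq N}(\lambda_i+(N-i)/\alpha)$, which vanishes when $\lambda_N=0$. The characterization of $P^*_\kappa$ gives
\begin{equation}\label{eq:recB}
R_N(\lambda,\kappa)=\Pi_N(\lambda)R_N(\lambda-1^N,\kappa-1^N)\qquad\text{if }\kappa_N\geq1.
\end{equation}

We prove by induction on $N+|\kappa|$ that for all $\lambda$ and all boxes $u$ addable to $\kappa$ in the first $N$ rows,
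\begin{equation}\label{eq:ratio}
R_N(\lambda,\kappa\cup u)\leq\big(\lambda_1-x(u)/\alpha\big)_+R_N(\lambda,\kappa).
\end{equation}
If $\kappa_N\geq1$, apply \eqref{eq:recB} to both sides. This lowers both $\lambda_1$ and $x(u)/\alpha$ by one. If $\kappa_N=0$ and $u$ is not in row $N$, apply \eqref{eq:recA} and use $\rho_1\leq\lambda_1$. There remains the box $u=(N,1)$, for which we may assume $\lambda_N\geq1$. Write $R'(\rho)=R_{N-1}(\rho-1^{N-1},\kappa-1^{N-1})$, with $R_0=\Pi_0=1$. Applying the two recursions in the two possible orders,
\[
R_N(\lambda,\kappa\cup u)=\sum_\rho\beta(\lambda,\rho)\Pi_N(\lambda)R'(\rho),\qquad R_N(\lambda,\kappa)=\sum_\rho\beta(\lambda,\rho)\Pi_{N-1}(\rho)R'(\rho).
\]
Since $\lambda_{i+1}\leq\rho_i$, we have $\Pi_N(\lambda)\leq(\lambda_1+(N-1)/\alpha)\Pi_{N-1}(\rho)$. This proves \eqref{eq:ratio}.

Take $N=\ell(\lambda)$. By \cite[VI.10]{Mac}, $P_\kappa(1^N)/H_\kappa=\alpha^{|\kappa|}\|J_\kappa\|^{-2}\prod_{v\in\kappa}(N+x(v))$. Together with \eqref{eq:law} and \eqref{eq:balance}, this gives
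\[
\eta(e)=\gamma(e)\frac{\PP(T_{q+1}=\nu)}{\PP(T_q=\kappa)}=\tau(e)\,\frac{N+x(e)}{n-q}\,\frac{R_N(\lambda,\nu)}{R_N(\lambda,\kappa)}.
\]
The first inequality is now \eqref{eq:ratio}, and the second is the AM--GM inequality.
\end{proof}

\subsection{The law of the tableau}\label{ss:law}
In this subsection $\alpha=2$. Let $\bar\nu$ be the diagram $\nu$ without its first row, and call its boxes \emph{lower}. The \emph{depth} of $u=(a,b)$ is $h(u)=\min(a-1,b)$. So the first row has depth $0$, and the boxes of depth $h\geq1$ form the $h$-th diagonal hook of $\bar\lambda$. Let $n_h$ be their number.

\begin{lemma}\label{lem:law}
\begin{enumerate}
\item[(a)] $|x(u_{i+1})-y(u_i)|$ is at least the $\ell^1$ distance between $u_i$ and $u_{i+1}$. If both boxes are in the first row, then $x(u_{i+1})-y(u_i)=1$.
\item[(b)] Suppose that $T_q$ has $j'$ lower boxes. Given $T_q$, the probability that $u_q$ is lower is at least $j'/q$ and at most $2j'/q$. If $q\geq4j$, it is at most $(1+2/q)j'/q$.
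\item[(c)] Given $T_q$, the depth of $u_q$ stochastically dominates the depth of a uniform box of $T_q$.
\item[(d)] Let $\pi_0=1$ and $\pi_h=n_h/n$ for $h\geq1$. For every word $(h_1,\ldots,h_n)$,
\[
\PP\big(h(u_i)=h_i\text{ for all }i\big)\leq(16e)^j\prod_i\pi_{h_i}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $u_i=(a,b)$ and $u_{i+1}=(a',b')$. If $a'\leq a$, then $b'>b$ and $x(u_{i+1})-y(u_i)=2(b'-b-1)+(a-a')+1$. Otherwise $b'\leq b$ and $y(u_i)-x(u_{i+1})=2(b-b'+1)+(a'-a-1)$.

(b) Let $u$ be a lower removable box of $\nu=T_q$, and let $v$ be the box of the first row above it. By \eqref{eq:hook},
\begin{equation}\label{eq:lower}
\gamma(\nu\setminus u,\nu)=\frac{j'}q\Big(1+\frac1{\omega_\nu(v)}\Big)\gamma(\bar\nu\setminus u,\bar\nu).
\end{equation}
We have $\omega_\nu(v)\geq\max(1,q-2j)$. Now sum over $u$.

(c) The boxes of $\nu$ of depth greater than $M$ form a translated diagram $\rho$. For a removable box $u$ of $\rho$, \eqref{eq:hook} gives $|\nu|\gamma(\nu\setminus u,\nu)\geq|\rho|\gamma(\rho\setminus u,\rho)$. Sum over $u$.

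(d) We first bound the probability of one tableau of shape $\bar\lambda$. Multiply the identities \eqref{eq:hook} along the tableau and group the factors by the box $v$. Each time the hook of $v$ grows, $\omega(v)$ increases by some $\Delta\in\{1,2\}$ to a value $\omega$, and the factor is $(\omega+\Delta)/\omega$. The first such factor is $2$, and each later one is at most $\omega/(\omega-\Delta)$. So their product is at most four times the hook length of $v$. A box of depth $h$ has hook length at most $n_h$. The probability is therefore at most $4^j\prod_hn_h^{n_h}/j!$.

Now consider a tableau of shape $\lambda$. Use \eqref{eq:lower} for its lower steps, and the bound $1-j'/q$ for the other steps. The factors $j'/q$ and $1-j'/q$ multiply to $\binom nj^{-1}$. So its probability is at most $8^j\frac{(n-j)!}{n!}\prod_hn_h^{n_h}$. At most $2^j$ tableaux have the same word of depths, since each lower label goes to the arm or to the leg of its hook. Finally $n!/(n-j)!\geq(n/e)^j$.
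\end{proof}

\section{Bounds along the river}
\begin{proposition}\label{prop:river}
For all $\alpha>0$ and every ordering of $\mu$,
\[
|\varphi^\lambda(\mu)|\leq\prod_{i\in I}\frac{s}{2\sqrt{i(n-i)}}.
\]
If $\alpha=2$, each factor may be replaced by its minimum with $1$.
\end{proposition}
\begin{proof}
Let $F_i(e,e')=1/(x(e')-y(e))$ for $i\in I$, and $F_i=1$ otherwise. Define
\[
\Phi_i(e)=\E\Big[\prod_{l<i}F_l(e_l,e_{l+1})\ \Big|\ e_i=e\Big],
\]
so that $\Phi_1=1$ and $\varphi^\lambda(\mu)=\E\,\Phi_n(e_n)$. Given $T_i=\nu$, the edges $e_i$ and $e_{i+1}$ are independent, with laws $\gamma$ and $\eta$. By the Markov property, $\Phi_{i+1}(e')=\sum_e\gamma(e)\Phi_i(e)F_i(e,e')$. Hence
\[
\E\,\Phi_{i+1}(e_{i+1})^2\leq B_i^2\,\E\,\Phi_i(e_i)^2,
\]
where $B_i$ is the maximum over $\nu$ of the operator norm of the matrix
\[
\big(\sqrt{\gamma(e)}\,F_i(e,e')\sqrt{\eta(e')}\big)_{e\text{ enters }\nu,\ e'\text{ leaves }\nu}.
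\]
By the Cauchy--Schwarz inequality, $|\varphi^\lambda(\mu)|\leq\prod_iB_i$.

If $|F_i|\leq1$, then $B_i\leq1$. This covers $i\notin I$, and by Lemma~\ref{lem:law}(a) it covers all $i$ when $\alpha=2$. If $i\in I$, the matrix is $U_\nu$ multiplied by the diagonal matrix with entries $\sqrt{\eta(e')/(\alpha i\tau(e'))}$. Lemma~\ref{lem:iso} and Proposition~\ref{prop:rect} then give $B_i\leq s/(2\sqrt{i(n-i)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jack}]
We may assume $k\geq2$. Place the non-trivial parts between banks of $\lfloor f/2\rfloor$ and $\lceil f/2\rceil$ parts equal to $1$. The links are then among the $k-1$ integers closest to $n/2$. They satisfy $2\sqrt{i(n-i)}\geq\sqrt{n^2-k^2}$, which proves \eqref{eq:thin}.

The numbers $n/(2\sqrt{i(n-i)})$ for $1\leq i<n$ are at least $1$, and their product is $(n/2)^{n-1}/(n-1)!\leq(e/2)^{n-1}$. The $k-1$ central ones are the smallest. So their product is at most $(e/2)^{k-1}\leq(e^2/4)^{\|\mu\|}\leq2^{\|\mu\|}$.
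\end{proof}

\emph{From now on $\alpha=2$.}

\begin{lemma}\label{lem:exp}
For every $\varepsilon>0$ there is $c>0$ such that, for large $n$, $j\geq\varepsilon n$ implies $|\varphi^\lambda(\mu)|\leq e^{-ck}$.
\end{lemma}
\begin{proof}
Let $v=1-s/n$. Since $\ell(\lambda)\leq j+1$, we have $v\geq(j-1)/(2n)\geq\varepsilon/3$. Use the central river again. A link with $|i-n/2|\leq vn/2$ contributes at most $(1-v)/\sqrt{1-v^2}\leq e^{-v}$ in Proposition~\ref{prop:river}, and any other link at most $1$. There are at least $\min(k/2,vn/2-3)$ links of the first kind.
\end{proof}

\section{Further character bounds}
In this section the $f$ parts equal to $1$ come first. Call an integer $g\in[f,n]$ \emph{admissible} if $g=n$ or $g+1\in I$. Then the blocks cut $\{g+1,\ldots,n\}$ into intervals of length at least $2$. The integer $f$ is admissible, and so is one of any two consecutive integers in $[f,n]$. By Lemma~\ref{lem:law}(a), all factors of $\cW$ have modulus at most $1$, so we may ignore the links $i\leq g$.

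\subsection{Diagrams with a long first row}
\begin{proposition}\label{prop:row}
If $g\geq4j>0$ is admissible, then
\[
|\varphi^\lambda(\mu)|\leq(g/n)^j\exp\big(12j^2(n-g)/g^2\big).
\]
If $j$ is fixed and $k/f^2\to0$, then $\varphi^\lambda(\mu)=(f/n)^j(1+O_j(k/f^2))$.
\end{proposition}
\begin{proof}
Let $L$ be the set of labels of lower boxes, and let $z=2j/g\leq1/2$. By Lemma~\ref{lem:law}(b), for $S\subseteq\{g+1,\ldots,n\}$,
\[
\PP\big(L\cap\{g+1,\ldots,n\}=S\big)\leq\Big(1+\frac2g\Big)^{|S|}\binom g{j-|S|}\binom nj^{-1}\leq z^{|S|}\binom gj\binom nj^{-1}.
\]
Call a link $i$ \emph{mixed} if exactly one of $i,i+1$ is in $L$. If $i>4j$, its two boxes are at distance at least $i-2j$, so its factor has modulus at most $2/i$. For $i>g$ this is at most $z$.

Split $S$ into maximal runs inside the intervals above. A run is either a whole interval, or it ends at a mixed link that belongs to no other run. Give it the weight $z^{\text{length}}$ in the first case and $z^{\text{length}+1}$ in the second. The possible runs starting at a given label have total weight at most $3z^2$. Thus the event that $L$ meets $\{g+1,\ldots,n\}$ contributes at most
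\[
\binom gj\binom nj^{-1}\big(e^{3z^2(n-g)}-1\big)
\]
to $\E|\cW|$. The complementary event has probability at most $\binom gj/\binom nj\leq(g/n)^j$. This proves the bound.

For the asymptotic formula take $g=f$. On the complementary event $\cW=1$. By Lemma~\ref{lem:law}(b), this event has probability $\prod_{q>f}(1-j/q)(1+O_j(f^{-2}))$, which equals $(f/n)^j(1+O_j(k/f^2))$.
\end{proof}

\subsection{Diagrams with deep boxes}
Let $\Sigma=\sum_{h\geq1}n_h\ln h$. As in \cite{LS}, we count tableaux hook by hook. The doubled hook of depth $h$ consists of one row segment and two column segments. A standard tableau of $2\bar\lambda$ is determined by the segment that receives each label. The multinomial coefficient $\binom{2j}{2n_1,2n_2,\ldots}$ is at most $\prod_h(5h^{5/4})^{2n_h}$, because $\sum_hh^{-5/4}\leq5$. Hence
\begin{equation}\label{eq:dim}
D_\lambda\leq\binom{2n}{2j}D_{\bar\lambda}\leq(15en/j)^{2j}e^{2.5\Sigma}.
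\end{equation}

\begin{proposition}\label{prop:deep}
For every $c_0\in(0,1)$ there are $C$ and $t_*$ with the following property. If $g\geq1$ is admissible, $g\leq(1-c_0)n$, and $t_0=\ln n/\ln(n/g)\geq t_*$, then
\[
|\varphi^\lambda(\mu)|^{t_0}\leq C^je^{-1.6\Sigma}.
\]
\end{proposition}
\begin{proof}
Write $\hat h=\max(h,1)$, $r=g/n$ and $Y=\sum_{i>g}\ln\hat h(u_i)$. We show that large values of $Y$ make $\cW$ small, and that small values are unlikely.

\emph{Step 1: $\E[|\cW|e^{Y/6}]\leq C_0^j$ for an absolute constant $C_0$.} Split the labels above $g$ into pairs and triples of linked consecutive labels. By Lemma~\ref{lem:law}(a), a link between depths $h$ and $h'$ costs at most $1/\max(1,|h-h'|)$. Apply Lemma~\ref{lem:law}(d) and sum over all words. The sum factorizes. Each label $i\leq g$ contributes $1+j/n$, and each pair contributes at most
\[
Z=\sum_{h,h'\geq0}\pi_h\pi_{h'}\frac{(\hat h\hat h')^{1/3}}{\max(1,|h-h'|)}.
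\]
Applying $ab\leq(a^2+b^2)/2$ to its two links, each triple contributes at most $(1+j/n)Z$. Since $\pi_{h'}\leq1/h'$ for $h'\geq1$,
\[
Z\leq1+2\sum_{h\geq1}\pi_h\Big(1+h^{2/3}\sum_{h'=1}^h\frac1{h'\max(1,h-h')}\Big)=1+O(j/n).
\]
This proves the claim.

\emph{Step 2: for every $b>0$,}
\begin{equation}\label{eq:super}
\E\,e^{-bY}\leq\prod_{u\in\lambda}\big(r+(1-r)\hat h(u)^{-b}\big).
\end{equation}
For a set $A$ of at least $g$ boxes, let $V(A)$ be the average of $\prod_{u\in S}\hat h(u)^b$ over the $g$-subsets $S$ of $A$. If $|A|>g$, then $V(A\setminus u)$ is a non-increasing function of $h(u)$, and its average over $u\in A$ is $V(A)$. By Lemma~\ref{lem:law}(c), $\E\,V(T_g)\leq V(\lambda)$. A uniform $g$-subset of $\lambda$ contains $m$ given boxes with probability at most $r^m$. Expanding the product therefore gives $V(\lambda)\leq\prod_u(1+r(\hat h(u)^b-1))$. Since $e^{-bY}=e^{-b\Sigma}V(T_g)$, we obtain \eqref{eq:super}.

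\emph{Step 3.} Choose $K=K(c_0)$ such that $r+r^{K/2}\leq r^{0.9}$ for all $r\leq1-c_0$, and let $b=K/t_0$. Then $n^{-b/2}=r^{K/2}$. The function $v\mapsto\ln(r+(1-r)e^{-bv})$ is convex and vanishes at $0$, and $\ln\hat h\leq\frac12\ln n$. So \eqref{eq:super} gives $\E\,e^{-bY}\leq e^{-1.8\Sigma/t_0}$.

Take $t_*=60K$ and $\theta=6b/(1+6b)\leq0.1$. Since $|\cW|\leq1$, we have $|\cW|\leq(|\cW|e^{Y/6})^\theta(e^{-bY})^{1-\theta}$. By H\"older's inequality, $(\E|\cW|)^{t_0}\leq C_0^{6Kj}e^{-1.6\Sigma}$.
\end{proof}

\section{Application to cutoff on perfect matchings}
Let $\varrho_t$ be the density of the walk at time $t$ with respect to the uniform measure. Then $\|\varrho_t\|_2^2=\sum_\lambda D_\lambda\varphi^\lambda(\mu)^{2t}$. We use the identity $\sum_{\rho\vdash m}D_\rho=(2m-1)!!$. With the first inequality in \eqref{eq:dim}, which is asymptotically an equality for fixed $j$, it gives
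\begin{equation}\label{eq:level}
\sum_{\lambda_1=n-j}D_\lambda\leq\frac{(2n^2)^j}{j!},\quad\text{with asymptotic equality for fixed }j.
\end{equation}

\begin{proposition}\label{prop:tail}
There is $\delta\in(0,1/30]$ with the following property. Let $\mu\neq(1^n)$, let $g$ be the least admissible integer with $g\geq n^{1-\delta}$, and let $r=g/n$. Fix $\Xi\geq1$ and $J\geq0$, and define the real number $t$ by $nr^t=\Xi$. Then, uniformly in $\mu$,
\[
\sum_{\lambda_1<n-J}D_\lambda|\varphi^\lambda(\mu)|^{2t}\leq\sum_{j>J}\frac{(4\Xi^2)^j}{j!}+o(1).
\]
\end{proposition}
\begin{proof}
Write $\varphi=\varphi^\lambda(\mu)$ and $t_0=\ln n/\ln(1/r)\geq1/\delta$. We have $t\leq t_0$ and $t\sim t_0$. Since $\ln(1/r)\geq1-r$, we also have $t(n-g)\leq n\ln n$.

If $j\leq n^{1-3\delta}$, Proposition~\ref{prop:row} gives $|\varphi|^{2t}\leq(\Xi/n)^{2j}\exp(24jn^{-\delta}\ln n)$. By \eqref{eq:level}, these diagrams contribute at most the displayed series. It remains to show that those with $j>n^{1-3\delta}$ contribute $o(1)$. Let $\varepsilon_1=1/480$. We choose an absolute constant $c_0\in(0,1/2)$ in Case~1, and then $\delta$ in Case~2.

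\emph{Case 1: $k\leq c_0n$.} Here $g=f\geq n/2$. Proposition~\ref{prop:row} and $k/n\leq\ln(n/f)$ give
\begin{equation}\label{eq:nine}
|\varphi|\leq(f/n)^{0.9j}\qquad\text{for }j\leq\varepsilon_1n.
\end{equation}
For $n^{0.9}\leq j\leq\varepsilon_1n$, level $j$ therefore contributes at most $(2e\Xi^2n^{-0.7})^j$.

For $j\geq\varepsilon_1n$, let $v=1-s/n\geq\varepsilon_1/3$. Outside its first row and first two columns, $2\lambda$ is a doubled diagram with $2m$ boxes, where $m=j-\ell(\lambda)+1\leq vn$. Distributing the labels among these four regions gives
\[
D_\lambda\leq4^{2n}(2m-1)!!\leq\exp\big(vn\ln n+O(n)\big).
\]
By \eqref{eq:thin}, $|\varphi|\leq\exp(-\frac k2(v+v^2/2-c_0^2))$ when $c_0$ is small. Moreover $tk\geq(1-2c_0)n\ln n$ for large $n$, since $\ln(n/f)\leq k/f$. Choose $c_0$ so small that $(1-2c_0)(v+v^2/2-c_0^2)\geq v+v^2/4$ for all $v\in[\varepsilon_1/3,1]$. Then $D_\lambda|\varphi|^{2t}\leq e^{-cn\ln n}$ for some $c>0$. There are only $e^{O(\sqrt n)}$ diagrams.

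\emph{Case 2: $k>c_0n$.} Here $r\leq1-c_0$ for large $n$. We first show that there is $c_1>0$, independent of $\delta$, such that
\begin{equation}\label{eq:crude}
|\varphi|\leq\max\big(r,\,j/(en)\big)^{c_1j}\qquad\text{for all }j\geq1.
\end{equation}
Let $K_1=\sqrt{24/c_0}\geq4$. For $j\leq\varepsilon_2n$ with $\varepsilon_2$ small, apply Proposition~\ref{prop:row} to the least admissible integer that is at least $\max(g,K_1\sqrt{jn})$. This gives
\[
|\varphi|\leq\Big(e^{c_0/2}\max\big(r,2K_1\sqrt{j/n}\big)\Big)^j\leq\max\big(r,\,j/(en)\big)^{j/4}.
\]
For $j\geq\varepsilon_2n$, \eqref{eq:crude} follows from Lemma~\ref{lem:exp}.

Take $\delta\leq1/t_*$. For large $n$ we have $2t\geq1.6t_0+0.3t_0$. Use Proposition~\ref{prop:deep} for the first part and \eqref{eq:crude} for the second. Since $1.6^2\geq2.5$, \eqref{eq:dim} gives, with $C_1$ independent of $\delta$,
\[
D_\lambda|\varphi|^{2t}\leq\Big[(C_1n/j)^2\max\Big(n^{-0.3c_1},\big(j/(en)\big)^{0.3c_1/\delta}\Big)\Big]^j.
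\]
If $\delta$ is small enough, the bracket is at most $1/2$ for all $j>n^{1-3\delta}$ and large $n$. Level $j$ contains $e^{O(\sqrt j)}$ diagrams, so the total is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
(b) Here $t_0\leq1/\delta+o(1)$. Proposition~\ref{prop:tail} with $\Xi=1$ shows that $\sum_{\lambda\neq(n)}D_\lambda|\varphi^\lambda(\mu)|^{2t_0}$ is bounded. By \eqref{eq:crude}, $\max_{\lambda\neq(n)}|\varphi^\lambda(\mu)|\to0$. Hence $\|\varrho_t-1\|_2\to0$ for $t\geq1/\delta+1$.

(a) Here $g=f$. It is enough to consider sequences $(\mu,t)$ along which $n(f/n)^t$ has a limit $\xi\in[0,\infty]$. Let $F$ be the number of edges that a matching shares with the initial one.

Suppose first that $0<\xi<\infty$. Then $tk/f^2\to0$, so Proposition~\ref{prop:row} gives $\varphi^\lambda(\mu)^t\sim(\xi/n)^j$ for fixed $j$. Proposition~\ref{prop:tail} with $\Xi=1+2\xi$ controls the large values of $j$, because $|\varphi^\lambda(\mu)|\leq1$. By \eqref{eq:level},
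\begin{equation}\label{eq:L2}
\|\varrho_t\|_2^2=\sum_\lambda D_\lambda|\varphi^\lambda(\mu)|^{2t}\to e^{2\xi^2}.
\end{equation}
The limit of this sum also holds for real $t$.

Next we find the law of $F$. Fix $i$, and consider the kernel that keeps $i$ random edges and rematches the other points uniformly. From the initial matching, it reaches a given matching with probability $\binom Fi/\big(\binom ni(2n-2i-1)!!\big)$. By \eqref{eq:branch}, its eigenvalue at $\lambda$ is $\PP(T_{n-i}=(n-i))$. This is zero if $j>i$, and by Lemma~\ref{lem:law}(b) it is asymptotic to $\binom ijj!\,n^{-j}$ otherwise. Take the trace of the product of this kernel with $t$ steps of the walk. Writing $\E_t$ for the expectation at time $t$, we get
\[
\E_t\binom Fi=\binom ni\frac{(2n-2i-1)!!}{(2n-1)!!}\sum_\lambda D_\lambda\varphi^\lambda(\mu)^t\,\PP\big(T_{n-i}=(n-i)\big)\longrightarrow\frac{(1+2\xi)^i}{2^ii!}.
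\]
So $F$ converges in law to $\Poi(\frac12+\xi)$. Under the uniform measure, the mean of $\binom Fi$ is the prefactor above. It is at most $1/i!$ and tends to $1/(2^ii!)$. So there $F$ converges to $\Poi(\frac12)$, with all exponential moments.

Let $G=e^{-\xi}(1+2\xi)^F$, the likelihood ratio of these two Poisson laws. Then $\|G\|_2^2\to e^{2\xi^2}$, and $\liminf\E_tG\geq e^{2\xi^2}$ by Fatou's lemma. With \eqref{eq:L2} this gives $\|\varrho_t-G\|_2\to0$. Therefore $d(t)=\frac12\|G-1\|_1+o(1)$, which tends to $\dTV(\Poi(\frac12+\xi),\Poi(\frac12))$.

If $\xi=0$, then \eqref{eq:L2} and monotonicity in $t$ give $\|\varrho_t\|_2\to1$, so $d(t)\to0$. If $\xi=\infty$, count the initial edges kept at every step. Each step keeps a uniform $f$-subset of the current edges. So this count has mean $n(f/n)^t\to\infty$ and variance at most its mean. Hence $F\to\infty$ in probability, and $d(t)\to1$.
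\end{proof}

\section{Application to the second eigenvalue conjecture}
The formula for $\varphi^{(n-1,1)}(\mu)$ comes from the eigenfunction obtained by subtracting $1/(2n-1)$ from the indicator that a given edge is present. The main case of Theorem~\ref{thm:gap} is $f=2$, where this value exceeds $3/(2n)$.

\begin{lemma}\label{lem:two}
If $f=2$ and $j\geq2$, then $|\varphi^\lambda(\mu)|\leq(1+o(1))/n$, uniformly in $\lambda$ and $\mu$.
\end{lemma}
\begin{proof}
Let $\varepsilon=(4e^{12})^{-2}$. For $3\leq j\leq\varepsilon n$, apply Proposition~\ref{prop:row} with $\sqrt{jn}\leq g\leq2\sqrt{jn}$. It gives $|\varphi^\lambda(\mu)|\leq(2e^{12}\sqrt{j/n})^j=O(n^{-3/2})$. For $j\geq\varepsilon n$, use Lemma~\ref{lem:exp}.

Let $j=2$, and place the two parts equal to $1$ first. By Lemma~\ref{lem:law}(b), the lower boxes have labels $a<b$ with probability at most $(1+O(1/a))/\binom n2$. Recall that a mixed link $i$ costs $O(1/i)$. If $b>a+1$, then $|\cW|=O(1/(ab))$. If $b=a+1$ and $\{a,b\}$ is not a block, then $|\cW|=O(1/a)$. At most $n/2$ pairs are blocks. Altogether $\E|\cW|\leq(n/2+O(\ln^2n))/\binom n2$.
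\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Lemma~\ref{lem:two}, there is $k_0$ such that the inequality holds when $f=2$ and $k\geq k_0$. Suppose that it holds for some $\mu\vdash n$, and let $\lambda\vdash n+1$ have $j\geq2$. No diagram obtained by removing a box of $\lambda$ equals $(n)$. So \eqref{eq:branch} gives
\[
|\varphi^\lambda(\mu\cup1)|\leq\varphi^{(n-1,1)}(\mu)<\varphi^{(n,1)}(\mu\cup1).
\]
The inequality therefore holds whenever $f\geq2$ and $k\geq k_0$.

If $2\leq k<k_0$ and $n$ is large, then $\varphi^{(n-1,1)}(\mu)=1-(1+o(1))k/n$. For $2\leq j\leq\varepsilon_1n$, \eqref{eq:nine} gives $|\varphi^\lambda(\mu)|\leq(1-k/n)^{1.8}$, which is smaller. For $j\geq\varepsilon_1n$, Lemma~\ref{lem:exp} bounds $|\varphi^\lambda(\mu)|$ away from $1$.
\end{proof}

\section*{AI-use statement}
This paper was written by an AI system. Its proofs have not been checked by a human or by computer.

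\begin{thebibliography}{GHLMM}
\footnotesize
\bibitem[BDD]{BDD} H. Ben Dali and M. Do\l\k ega, Positive formula for Jack polynomials, Jack characters and proof of Lassalle's conjecture, preprint, 2023.
\bibitem[B\c S]{BS} N. Berestycki and B. \c Seng\"ul, Cutoff for conjugacy-invariant random walks on the permutation group, \emph{Probab. Theory Related Fields} 173 (2019).
\bibitem[CP]{CP} S. H. Chan and I. Pak, Multivariate correlation inequalities for $P$-partitions, \emph{Pacific J. Math.} 323 (2023).
\bibitem[DH]{DH} P. Diaconis and S. Holmes, Random walks on trees and matchings, \emph{Electron. J. Probab.} 7 (2002).
\bibitem[DS]{DS} P. Diaconis and M. Shahshahani, Generating a random permutation with random transpositions, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981).
\bibitem[DF]{DF} M. Do\l\k ega and V. F\'eray, Gaussian fluctuations of Young diagrams and structure constants of Jack characters, \emph{Duke Math. J.} 165 (2016).
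\bibitem[F\'S]{FS} V. F\'eray and P. \'Sniady, Asymptotics of characters of symmetric groups related to Stanley character formula, \emph{Ann. of Math.} 173 (2011).
\bibitem[GHLMM]{GHLMM} H. Gupta, A. Herman, A. Lacaze-Masmonteil, R. Maleki and K. Meagher, On the second largest eigenvalue of certain graphs in the perfect matching association scheme, preprint, 2025.
\bibitem[Ker]{Ker} S. Kerov, Anisotropic Young diagrams and Jack symmetric functions, \emph{Funct. Anal. Appl.} 34 (2000).
\bibitem[LS]{LS} M. Larsen and A. Shalev, Characters of symmetric groups: sharp bounds and applications, \emph{Invent. Math.} 174 (2008).
\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[MM]{MM} R. Mickler and A. Moll, Spectral theory of the Nazarov--Sklyanin Lax operator, \emph{SIGMA} 19 (2023).
\bibitem[NS]{NS} M. Nazarov and E. Sklyanin, Integrable hierarchy of the quantum Benjamin--Ono equation, \emph{SIGMA} 9 (2013).
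\bibitem[Neg]{Neg} A. Negu\c t, Moduli of flags of sheaves and their $K$-theory, \emph{Algebr. Geom.} 2 (2015).
\bibitem[OO]{OO} A. Okounkov and G. Olshanski, Shifted Jack polynomials, binomial formula, and applications, \emph{Math. Res. Lett.} 4 (1997).
\bibitem[OT]{OT} S. Olesker-Taylor, Cutoff for rewiring dynamics on perfect matchings, \emph{Ann. Appl. Probab.} 33 (2023).
\bibitem[OTT]{OTT} S. Olesker-Taylor, L. Teyssier and P. Th\'evenin, Sharp character bounds and cutoff for symmetric groups, preprint, 2025.
\bibitem[PP]{PP} O. Parzanchevski and D. Puder, Aldous' spectral gap conjecture for normal sets, \emph{Trans. Amer. Math. Soc.} 373 (2020).
\bibitem[Roi]{Roi} Y. Roichman, Upper bound on the characters of the symmetric groups, \emph{Invent. Math.} 125 (1996).
\bibitem[\'Sni]{Sni} P. \'Sniady, Asymptotics of Jack characters, \emph{J. Combin. Theory Ser. A} 166 (2019).
\bibitem[Tey20]{Tey20} L. Teyssier, Limit profile for random transpositions, \emph{Ann. Probab.} 48 (2020).
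\bibitem[Tey26a]{Tey26a} L. Teyssier, Cutoff profiles for conjugacy invariant random walks on symmetric groups, arXiv:2605.28770.
\bibitem[Tey26b]{Tey26b} L. Teyssier, River ribbon tableaux and symmetric group characters, arXiv:2610.18239.
\end{thebibliography}
\end{document}
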